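\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\fii}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Proof}{\noindent{\it Proof}. }
\newcommand{\Endproof}{\quad$\blacksquare$\par\vspace{2mm}}

\begin{document}

\begin{center}
\LARGE\bf On the Consequences of Poissonian\\[2mm]
Correlations of a Fixed Order
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider two questions about sequences whose $k$-point correlation is
Poissonian for a fixed $k$. First, we prove that all correlations of lower
order are then Poissonian too. This answers a question of M.~Hauke and
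A.~Zafeiropoulos. Next, let $G_k$ be the infimum of
$\limsup(\lambda_{n+1}-\lambda_n)$ over all real sequences of mean spacing one
with Poissonian correlations up to order $k$. The study of these constants goes
back to C.~Aistleitner, V.~Blomer, and M.~Radziwi\l\l. We find their
asymptotics: $k/2\le G_k\le k/2+3\sqrt{k\log k}$ for all large $k$. We also
show that $G_2\le15/8$, so that the known bound $G_2\le2$ is not sharp. The
first proof is phrased in terms of the operators of $\star$-multiplication from
configuration space analysis.

\vspace{3mm}
\noindent 2020 {\it Mathematics Subject Classification}.
Primary 11K06, 60G55. Secondary 47B36.
\end{abstract}

\section{Introduction}

A sequence of real numbers, or of points on the circle, has Poissonian
correlations of order $k$ if, on the scale of the mean spacing, its $k$-tuples
are distributed like those of a Poisson process. This notion is used in quantum
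chaos and in the theory of uniform distribution. If it holds for every $k$, the
gaps of the sequence are exponentially distributed, see e.g.\ \cite{KR}. In
many arithmetic examples, however, only finitely many orders are accessible
\cite{RS,ABR,LRT}. One therefore wants to know what follows from a fixed order.

C.~Aistleitner, T.~Lachmann, and F.~Pausinger \cite{ALP} and, independently,
S.~Grepstad and G.~Larcher \cite{GL} proved that order two implies uniform
distribution modulo one. M.~Hauke and A.~Zafeiropoulos \cite{HZ} extended this
to every order, and asked whether order $k+1$ implies order $k$.

A second problem concerns long gaps. Put
$$G_k:=\inf\ \limsup_{n\to\infty}\,(\lambda_{n+1}-\lambda_n),$$
where the infimum is over all sequences $0\le\lambda_1\le\lambda_2\le\cdots$
with $\lambda_n/n\to1$ and Poissonian correlations of orders $2,\dots,k$. Thus,
$G_k$ is the length of the longest gap that these correlations guarantee. In
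their work on the spectra of flat tori, C.~Aistleitner, V.~Blomer, and
M.~Radziwi\l\l\ \cite{ABR} showed that $3/2\le G_2\le2$, and used triple
correlations to obtain gaps of length $2.006$. D.~Altman and Z.~Chase \cite{AC}
proved that $G_2\ge3/2+10^{-9}$.

For large $k$, the closest results known to us come from sieve theory.
A.~Selberg's model problem \cite{Sel} asks, in effect, for which $L$ a random
variable with values in $\{1,2,\dots\}$ can have the first $k$ moments of the
Poisson law of mean $L$. Selberg's lower bound sieve gives $L\ge k/2$, and
Z.~Brady \cite{Br} showed that this threshold is asymptotically correct. (See
\cite{BGP} for related questions on $k$-wise independence.) Filling consecutive
cells of length $L$ independently, in the manner of A.~Baddeley and
B.~Silverman \cite{BS}, then leads to $G_k\le(1+o(1))k$. A factor of two is
lost here, because the end of one cell and the beginning of the next can be
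empty together.

We answer the question of Hauke and Zafeiropoulos affirmatively and prove that
$G_k\sim k/2$. We use the operator language of Yu.~M.~Berezansky,
Yu.~G.~Kondratiev, T.~Kuna, and E.~Lytvynov \cite{BKKL}, which builds on
\cite{Len,KK}. They study a correlation measure through the spectrum of the
operators $A_\fii$ of $\star$-multiplication by a test function. Each $A_\fii$
is the sum of a creation operator and a neutral operator, and is diagonalized
by Lenard's $K$-transform. Their existence theorem needs correlations of all
orders, but the operators remain useful when only one order is known.

In Section~2, we show that the spectral measure of $A_\fii$ concentrates at the
point $1$ when $\fii$ is a widely spread probability density. The neutral part
is then negligible, so the creation part raises the order of a test function
almost without changing its integral. This settles the first question. The
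Jacobi matrix of $A_\fii$, with $\fii$ the indicator of an interval, then gives
Selberg's bound in the form $G_k\ge k/2$.

In Section~3, we prove the matching upper bound. The limiting eigenvalue
distribution of the same matrix suggests a signed measure which has the
correlations of the empty configuration up to order $k$, but charges only
nonempty configurations. We substitute it for the empty configuration in a
sequence of overlapping windows, and prove that the result is a {\it positive}
measure. A separate construction gives $G_2\le15/8$.

We do not determine $G_k$ for any individual $k$, nor the true order of
$G_k-k/2$.

\section{The $\star$-multiplication operators and the correlations of lower
order}

Let $\Gamma$ be the space of finite configurations in $\R$. Multiple points are
allowed and are regarded as distinct. Let $\F_m$ be the space of bounded Borel
functions on $\R^m$ with compact support, $\F_0:=\R$. For $f\in\F_m$, put
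$$(Kf)(\gamma):=\sum f(y_1,\dots,y_m),\qquad\gamma\in\Gamma,$$
where the sum is over all ordered $m$-tuples of distinct points of $\gamma$.
For $\fii\in\F_1$, we write $\la\fii,\gamma\ra:=(K\fii)(\gamma)$. Up to
symmetrization and normalization, the operator $A_\fii f=\fii\star f$ of
\cite{BKKL} is $A_\fii=A_\fii^++A_\fii^0$, where
$$A^+_\fii f:=f\otimes\fii,\qquad
A_\fii^0f:=\big(\fii(y_1)+\dots+\fii(y_m)\big)f.$$
A point of $\gamma$ either belongs to a given tuple or does not, so that
\begin{equation}\label{diag}
K(A_\fii^+f)+K(A_\fii^0f)=\la\fii,\cdot\ra\,Kf.
\end{equation}
Thus, given a probability measure on $\Gamma$, the spectral measure of $A_\fii$
at the vacuum $1\in\F_0$ is the law of $\la\fii,\cdot\ra$.

\begin{lem}\label{lem1}
Let $0\le\fii\le\varepsilon$, $D:=\la\fii,\cdot\ra$, $0\le f\in\F_m$, and
$m+p=n$. Then
$$(D-n\varepsilon)_+^p\,Kf\le K(f\otimes\fii^{\otimes p})\le D^p\,Kf.$$
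\end{lem}

\Proof If $0\le g\in\F_l$ and $l\le n$, then
$0\le A^0_\fii g\le n\varepsilon g$. Since $K(g\otimes\fii)\ge0$, formula
\eqref{diag} gives $(D-n\varepsilon)_+Kg\le K(g\otimes\fii)\le D\,Kg$. Apply
this $p$ times.\Endproof

We consider two kinds of sequences. A {\it real sequence} is a sequence
$0\le\lambda_1\le\lambda_2\le\cdots$ with $\lambda_n/n\to1$. For $i\le N$, we
attach to it the configuration
$$\gamma_{N,i}:=\{\lambda_j-\lambda_i: j\le N,\ j\ne i\}.$$
For a {\it sequence modulo one} $(x_n)$, we replace $\lambda_j-\lambda_i$ by
$N$ times the representative of $x_j-x_i$ in $[-1/2,1/2)$. In both cases, put
$$\mu_N:=\frac1N\sum_{i\le N}\delta_{\gamma_{N,i}},\qquad
\rho_N(f):=\int_\Gamma Kf\,d\mu_N.$$
The sequence has {\it Poissonian correlations of order} $k$ if
\begin{equation}\label{def}
\lim_{N\to\infty}\rho_N(f)=\int_{\R^{k-1}}f(y)\,dy
\qquad\text{for all }f\in C_c(\R^{k-1}).
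\end{equation}

Let $\fii_R(y):=R^{-2}(R-|y|)_+$. This is a probability density bounded by
$1/R$. Fix an integer $n\ge2$ and consider the following conditions:

\begin{description}
\item[{\rm(A1)}] {\it Lower bound on the density}:
$\displaystyle\liminf_{R\to\infty}\liminf_{N\to\infty}\rho_N(\fii_R)\ge1$.
\item[{\rm(A2)}] {\it Upper bound at large distances}:
$\displaystyle\limsup_{R\to\infty}\limsup_{N\to\infty}
\rho_N(\fii_R^{\otimes n})\le1$.
\end{description}

The first one is automatic, by the positive definiteness argument familiar from
\cite{ALP,GL,HZ}.

\begin{lem}\label{lem2}
Every sequence of either kind satisfies {\rm(A1)}.
\end{lem}

\Proof For a real sequence, let $F(t):=\#\{i\le N:\lambda_i\in(t,t+R]\}$. Then
$$\int F\,dt=NR,\qquad\int F^2\,dt=NR+NR^2\rho_N(\fii_R).$$
The function $F$ is supported in an interval of length $N(1+o(1))$. Hence, the
Cauchy--Schwarz inequality gives $\liminf_N\rho_N(\fii_R)\ge1-1/R$. For a
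sequence modulo one, argue in the same way with the points $Nx_i$ of $\R/N\Z$,
$N>2R$.\Endproof

\begin{thm}\label{th1}
Let a sequence of either kind satisfy {\rm(A2)}. Then, for $1\le m<n$ and
$f\in\F_m$,
$$\lim_{R\to\infty}\limsup_{N\to\infty}
\big|\rho_N(f)-\rho_N(f\otimes\fii_R^{\otimes(n-m)})\big|=0.$$
\end{thm}

\Proof Norms and expectations refer to $\mu_N$, and $o(1)$ refers to letting
first $N\to\infty$ and then $R\to\infty$. Put $D_R:=\la\fii_R,\cdot\ra$ and
$D_R':=(D_R-n/R)_+$. By Lemma~\ref{lem1} with $f=1\in\F_0$ and by (A2),
\begin{equation}\label{mom}
\|D_R\|_n\le\|D_R'\|_n+n/R\le1+o(1).
\end{equation}
For $t\ge0$, we have
$$|t-1|^n\le t^n-1-n(t-1).$$
For $t\ge1$ this follows from the binomial formula. For $t<1$ it holds because
the right hand side equals $(1-t)^2\sum_{j=0}^{n-2}(n-1-j)t^j$. Substitute
$t=D_R$ and take expectations. By \eqref{mom} and Lemma~\ref{lem2}, we get
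$\|D_R-1\|_n=o(1)$, and so $\|D_R'-1\|_n=o(1)$ as well.

Let $p:=n-m$. The inequality $|t^p-1|\le p|t-1|\max(1,t)^{p-1}$ and H\"older's
inequality now give
\begin{equation}\label{conc}
\|D_R^p-1\|_{n/p}+\|(D_R')^p-1\|_{n/p}=o(1).
\end{equation}
We may suppose that $f\ge0$. Fix $R_0$ so large that $f$ is supported in
$[-R_0/2,R_0/2]^m$ and $\limsup_N\|D_{R_0}\|_n\le2$. Then
$Kf\le(\sup f)(2R_0D_{R_0})^m$, whence $\limsup_N\|Kf\|_{n/m}<\infty$. By
Lemma~\ref{lem1},
$$\E\big[((D_R')^p-1)Kf\big]\le\rho_N(f\otimes\fii_R^{\otimes p})-\rho_N(f)
\le\E\big[(D_R^p-1)Kf\big].$$
Both bounds are $o(1)$ by \eqref{conc} and H\"older's inequality with exponents
$n/p$ and $n/m$.\Endproof

\begin{cor}\label{cor1}
If a real sequence or a sequence modulo one has Poissonian correlations of
order $k\ge3$, then it has Poissonian correlations of all orders $2,\dots,k$.
\end{cor}

\Proof By \eqref{def}, condition (A2) holds with $n=k-1$. Moreover,
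$\rho_N(f\otimes\fii_R^{\otimes(n-m)})\to\int f$ for every $f\in C_c(\R^m)$
and every $R$. Apply Theorem~\ref{th1}.\Endproof

\begin{rem}\rm
Sometimes \eqref{def} is required only for the indicators of the boxes
$\prod_i[-s_i,s_i]$. The corollary holds for that definition too, with the same
proof, because $\fii_R=R^{-2}\int_0^R\mathbf 1_{[-s,s]}\,ds$. It also holds
with the sine kernel correlations of random matrix theory in place of the
Poissonian ones. Indeed, their densities are bounded by one, and tend to the
densities of lower order when the additional variables move away from each
other and from the rest.
\end{rem}

\begin{rem}\rm
The implication cannot be reversed. Let $x_1,x_2,\dots$ be independent and
uniform modulo one. Almost surely, they have Poissonian correlations of all
orders, and every arc of length $1/N$ contains $O(\log N)$ of the first $N$
points. Replace by $0$ the terms with indices $\lfloor i^{k+1/2}\rfloor$,
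$i\ge1$. Among the first $N$ terms, $M\sim N^{1/(k+1/2)}$ are replaced. The
sums over $k$-tuples change by $O(M^k+M\log^kN)=o(N)$, while the number of
$(k+1)$-tuples at $0$ is of order $M^{k+1}$, and $M^{k+1}/N\to\infty$. So the
new sequence is Poissonian of order $k$, but not of order $k+1$.
\end{rem}

We turn to gaps. Let $\fii$ be the indicator of an interval of length $L$. For
the Poisson process, the spectral measure of $A_\fii$ is the Poisson law of
mean $L$. Its orthonormal polynomials $e_0,e_1,\dots$ are the Charlier
polynomials, and the Jacobi matrix is given by
\begin{equation}\label{jac}
xe_j=\sqrt{L(j+1)}\,e_{j+1}+(j+L)e_j+\sqrt{Lj}\,e_{j-1}.
\end{equation}
The next proof is Selberg's computation \cite{Sel}, written in terms of this
matrix.

\begin{prop}\label{prop1}
A real sequence with Poissonian correlations of order $k\ge2$ satisfies
$\limsup(\lambda_{n+1}-\lambda_n)\ge\lceil k/2\rceil$.
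\end{prop}

\Proof Let $0<L<r:=\lceil k/2\rceil$ and $p_j:=L^j/j!$. Put
$q:=\sum_jc_je_j$, where $c_j:=(-1)^j(r-j)_+\sqrt{p_j}$. If $\xi$ is Poisson of
mean $L$, then \eqref{jac} and the relation $jp_j=Lp_{j-1}$ give
\begin{align*}
\E\,\xi q(\xi)^2&=\sum_j\big(\sqrt L\,c_j+\sqrt{j+1}\,c_{j+1}\big)^2
=L\sum_{j<r}p_j,\\
\E\,q(\xi)^2&=\sum_{j<r}(r-j)^2p_j=(r-L)\sum_{j<r}(r-j)p_j+L\sum_{j<r}p_j.
\end{align*}
Hence, the polynomial $P(x):=(1-x)q(x)^2$, of degree $2r-1\le k$, satisfies
$\E P(\xi)>0$. Also, $P\le0$ at the positive integers.

Let $\xi_N:=\#\{i\le N:\lambda_i\in(t,t+L]\}$, with $t$ uniform on
$[-L,\lambda_N]$. Its $j$-th factorial moment is $N\rho_N(f_j)/(\lambda_N+L)$,
where
$$f_j(y):=\big(L-\operatorname{diam}\{0,y_1,\dots,y_{j-1}\}\big)_+,\qquad
\int f_j=L^j.$$
By Corollary~\ref{cor1}, $\E P(\xi_N)\to\E P(\xi)>0$. Therefore, the
probability that $\xi_N=0$ is bounded away from zero for large $N$. This means
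that $\sum_{i<N}(\lambda_{i+1}-\lambda_i-L)_+$ grows linearly, so infinitely
many gaps exceed $L$.\Endproof

\section{Poissonian correlations as correlations of a sequence with bounded
gaps}

We first express the value of a polynomial at zero through its values at
positive integers, with weights much smaller than the Poisson weights.

\begin{lem}\label{lem3}
Let $k\ge1$ and $L>d:=(k+1)/2$. There is a finitely supported real function $h$
on $\{1,2,\dots\}$ such that
\begin{equation}\label{quad}
\sum_{n\ge1}h(n)\frac{L^n}{n!}P(n)=P(0)
\end{equation}
for every polynomial $P$ of degree at most $k$, and
\begin{equation}\label{hbound}
\sup|h|\le e^3(4L)^{9/2}\exp\Big(-\frac{(L-d)^2}{2L}\Big).
\end{equation}
\end{lem}

\Proof Take $2/\pi$ times the area measure on the disc
$|z-\sqrt L|\le\sqrt d$, and let $\sigma$ be its image under $z\mapsto|z|^2$.
(This is twice the asymptotic eigenvalue distribution of the matrix \eqref{jac}
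truncated at size $d$, cf.\ \cite{KVA}. That fact motivates the choice, but is
not used below.) The measure $\sigma$ has mass $k+1$ and support
$$J:=\big[(\sqrt L-\sqrt d)^2,(\sqrt L+\sqrt d)^2\big]\subset(0,4L].$$
In the coordinates $z=\sqrt x\,e^{i\theta}$, the area element is
$\frac12\,dx\,d\theta$, and the disc lies in the sector $|\theta|<\pi/2$.
Hence, the density of $\sigma$ is at most one.

Let us compute $U(x):=\int\log|x-y|\,\sigma(dy)$. We use the coordinates
$z=\sqrt L+\sqrt t\,e^{i\theta}$ and the classical formula
$$\frac1{2\pi}\int_0^{2\pi}\log|c-2b\cos\theta|\,d\theta
=\log b+\operatorname{arcosh}\max\Big(1,\frac{|c|}{2b}\Big),\qquad b>0.$$
With $C_0:=\int_0^d\log(Lt)\,dt$, they give
\begin{equation}\label{pot}
U(x)=C_0+2\int_0^d\operatorname{arcosh}
\max\Big(1,\frac{|x-L-t|}{2\sqrt{Lt}}\Big)\,dt.
\end{equation}
Note that $(x-L-t)^2-4Lt=(x+L-t)^2-4xL$. Therefore, for $x\in J$, the integrand
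is nonzero exactly when $t<t_x:=(\sqrt x-\sqrt L)^2$, and $t_x\le d$. For these
$t$, the sign of $x-L-t$ is that of $x-L$. Consequently, $U(L)=C_0$ and
$$U'(x)=2\operatorname{sgn}(x-L)\int_0^{t_x}\frac{dt}{\sqrt{(x+L-t)^2-4xL}}
=\log\frac xL.$$
So $U(x)=C_0+x\log(x/L)-x+L$ on $J$. On the other hand, \eqref{pot} and the
inequality $\log(L/t)\ge1-t/L$ give
$$U(0)=C_0+\int_0^d\log\frac Lt\,dt=C_0+L-\int_d^L\log\frac Lt\,dt
\le C_0+L-\frac{(L-d)^2}{2L}.$$
Thus,
\begin{equation}\label{diff}
e^{U(0)-U(x)}\le\Big(\frac{eL}x\Big)^x\exp\Big(-\frac{(L-d)^2}{2L}\Big),
\qquad x\in J.
\end{equation}

Next, we discretize $\sigma$. Divide $J$ by points $a_0<\dots<a_{k+1}$ into
intervals of $\sigma$-measure one. Each has length at least one. So the numbers
$n_j:=\lfloor a_j\rfloor\in(a_{j-1},a_j]$, $1\le j\le k+1$, are distinct
positive integers in $J$. For any continuous $\psi$, the difference between
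$\sum_i\psi(n_i)$ and $\int\psi\,d\sigma$ is at most the total variation of
$\psi$ on $J$. Take $\psi(y)=\log^+|x-y|$ with $0\le x\le4L$. Its variation is
at most $2\log4L$. Also, $0\le\int\psi\,d\sigma-U(x)\le2$, since the density of
$\sigma$ is at most one. The choices $x=0$ and $x=n_j$ give
$$\sum_i\log n_i\le U(0)+2+2\log4L,\qquad
\sum_{i\ne j}\log|n_i-n_j|\ge U(n_j)-2\log4L.$$

By Lagrange's formula, $P(0)=\sum_j\ell_jP(n_j)$ whenever $\deg P\le k$, where
$$\ell_j:=\prod_{i\ne j}\frac{n_i}{n_i-n_j},\qquad
|\ell_j|\le e^2(4L)^4e^{U(0)-U(n_j)}.$$
Put $h(n_j):=\ell_j\,n_j!/L^{n_j}$ and $h:=0$ elsewhere. Then \eqref{quad}
holds, and \eqref{hbound} follows from \eqref{diff} and
$n!\le e\sqrt n\,(n/e)^n$.\Endproof

The following lemma is the main step. It applies \eqref{quad} in overlapping
windows without losing positivity.

\begin{lem}\label{lem4}
Let $L$ be a positive integer, and let a finitely supported $h$ satisfy
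\eqref{quad} and $\eta:=\sup|h|\le1/(8L)$. For every integer $T\ge L$, there is
a probability measure $\nu_T$ on the configurations in $(0,T]$ such that:

{\rm1)} $\int Kf\,d\nu_T=\int f$ for all bounded Borel $f$ on $(0,T]^j$,
$1\le j\le k$;

{\rm2)} almost surely, each window $I_a:=(a-1,a-1+L]$, $a=1,\dots,T-L+1$,
contains a point;

{\rm3)} for $u=1,\dots,T$, the law of the number of points in $(u-1,u]$ is at
most twice the Poisson law of mean one.
\end{lem}

\Proof Let $\pi$ be the law of the Poisson process of intensity one on $(0,T]$.
Define bounded functions $w_a$ by $w_0:=1$ and
$$w_a(\gamma):=\begin{cases}
0,&\gamma\cap I_a=\varnothing,\\
w_{a-1}(\gamma)+h(|\gamma\cap I_a|)\,w_{a-1}(\gamma\setminus I_a),
&\gamma\cap I_a\ne\varnothing.\end{cases}$$
We will show that $\nu_T:=w_{T-L+1}\,\pi$ has the required properties.

Let $F$ be a $\pi$-integrable function. For a configuration $\zeta$ outside
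$I_a$, let $P_\zeta(n)$ be the mean of $F$ over the configurations obtained by
adding to $\zeta$ exactly $n$ independent uniform points of $I_a$. If $\pi'$ is
the Poisson measure on $(0,T]\setminus I_a$, then
$$\int F\,(w_a-w_{a-1})\,d\pi=e^{-L}\int w_{a-1}(\zeta)
\Big[\sum_{n\ge1}h(n)\frac{L^n}{n!}P_\zeta(n)-P_\zeta(0)\Big]\pi'(d\zeta).$$
By \eqref{quad}, this vanishes if every $P_\zeta$ is a polynomial of degree at
most $k$. That is the case when $F=Kf$ and $f$ has at most $k$ variables. It is
also the case when $F$ depends only on $\gamma\setminus I_a$. Hence, every
signed measure $w_a\pi$ has total mass one and satisfies 1), and the $a$-th
step does not change the distribution outside $I_a$.

To prove positivity, let $\chi_a$ be the indicator of the event that none of
$I_1,\dots,I_a$ is empty, $\chi_0:=1$. We claim that
\begin{equation}\label{fact}
w_a=\chi_a\,g_1\cdots g_a,
\end{equation}
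where $|g_b-1|\le2\eta$ everywhere and $g_b$ depends only on
$\gamma\cap(0,b-1+L]$. Suppose this is known for $a-1$. Set $h(0):=0$ and
\begin{equation}\label{ga}
g_a(\gamma):=1+h(|\gamma\cap I_a|)\,\chi_{a-1}(\gamma\setminus I_a)
\prod_{b<a}\frac{g_b(\gamma\setminus I_a)}{g_b(\gamma)}.
\end{equation}
If $\chi_a(\gamma)=1$, then \eqref{fact} is just the definition of $w_a$. If
$\chi_a(\gamma)=0$, then either $I_a$ is empty, or an earlier window is empty
for $\gamma$ and hence also for $\gamma\setminus I_a$. In both cases
$w_a(\gamma)=0$, so \eqref{fact} holds again.

Clearly, $g_a$ depends only on $\gamma\cap(0,a-1+L]$. The quotients in
\eqref{ga} with $b\le a-L$ equal one, because $I_a$ does not meet $(0,b-1+L]$.
Fewer than $L$ quotients remain, and so
$$|g_a-1|\le\eta\Big(\frac{1+2\eta}{1-2\eta}\Big)^L\le\eta\,e^{5\eta L}
\le2\eta.$$
This proves the claim. It follows that $\nu_T$ is a probability measure
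satisfying 2), and that $0\le w_a\le(1+2\eta)w_{a-1}$.

Finally, the distribution in $(u-1,u]$ changes only at the steps whose windows
meet this interval. There are at most $L$ of them, and $(1+2\eta)^L\le2$. This
gives 3).\Endproof

\begin{thm}\label{th2}
For every sufficiently large $k$, there is a real sequence with Poissonian
correlations of orders $2,\dots,k$ all of whose gaps are at most
$k/2+3\sqrt{k\log k}$. Consequently, for such $k$,
$$\frac k2\le G_k\le\frac k2+3\sqrt{k\log k},$$
and $G_k/k\to1/2$.
\end{thm}

\Proof The lower bound is Proposition~\ref{prop1}. Put
$L:=\lfloor k/2+3\sqrt{k\log k}\rfloor-1$. Then
$(L-d)^2/(2L)=(9+o(1))\log k$, so the right hand side of \eqref{hbound} is
$k^{-9/2+o(1)}$. Thus, Lemma~\ref{lem4} applies when $k$ is large. Fix such a
$k$.

Divide $(0,\infty)$ into consecutive blocks of lengths $L,L+1,L+2,\dots$. In
the block of length $T$, place a translate of a sample from $\nu_T$,
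independently for different blocks. By independence, the union satisfies
property 1) of Lemma~\ref{lem4} on the whole half-line. Add the endpoints of
all blocks, and call the result $\gamma=\{\lambda_1\le\lambda_2\le\cdots\}$.
Every open interval of length $L+1$ inside a block contains a window. So, by
2), all gaps of $\gamma$ are at most $L+1$.

Let $1\le j\le k$ and $0\le f\in C_c(\R^{j-1})$; for $j=1$, take $f=1$ and
$\int f=1$. For $u=1,2,\dots$, let $Y_u$ be the sum of
$f(y_2-y_1,\dots,y_j-y_1)$ over the $j$-tuples of distinct points of $\gamma$
with $y_1\in(u-1,u]$. By 3), $\sup_u\E Y_u^2<\infty$. By 1), $\E Y_u=\int f$
unless $u$ lies within a bounded distance of an endpoint.

The interval $(0,M]$ meets $O(\sqrt M)$ blocks, each of length $O(\sqrt M)$. In
particular, for $u,v\le M$, the variables $Y_u$ and $Y_v$ are independent
unless $|u-v|=O(\sqrt M)$. Therefore, $S_M:=\sum_{u\le M}Y_u$ satisfies
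$$\E S_M=M\int f+O(\sqrt M),\qquad\operatorname{Var}S_M=O(M^{3/2}).$$
By Chebyshev's inequality and the Borel--Cantelli lemma, $S_M/M\to\int f$
almost surely along the cubes $M=i^3$. By monotonicity, the same holds along
all $M$.

The case $j=1$ gives $\lambda_N/N\to1$. For $j\ge2$, the number $N\rho_N(f)$
lies between $S_{\lambda_N-C}$ and $S_{\lambda_N+1}$, where $C$ depends only on
$f$. Hence, $\rho_N(f)\to\int f$ almost surely. Vague convergence is determined
by countably many nonnegative test functions, so almost every $\gamma$ is a
sequence as required.\Endproof

Theorem~\ref{th2} gives no useful bound for $k=2$. In that case too, dependence
between neighboring cells shortens the longest gap.

\begin{prop}\label{prop2}
We have $G_2\le15/8$.
\end{prop}

\Proof For $s=0,1,2,3$, let $\psi_s$ be equal to $1$ on the left half of the
quarter $[s/4,(s+1)/4)$, to $-1$ on its right half, and to $0$ elsewhere. Let
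$v_n$, $n\in\Z$, be independent and uniform on $[0,1)$. If
$$\psi_0(v_{n-1})\psi_3(v_n)=-1\quad\text{or}\quad
\psi_2(v_{n-2})\psi_1(v_n)=1,$$
obtain $u_n$ by moving $v_n$ by $1/8$ into the other half of its quarter.
Otherwise, put $u_n:=v_n$. The sequence $(u_n)$ is stationary and ergodic.
Points of the quarters $0$ and $2$ never move, so $\psi_s(u_n)=\psi_s(v_n)$ for
$s=0,2$. By construction, $u_{n-1}<1/8$ and $u_n\ge7/8$ never occur together.
Hence, the gaps of the sequence $(n+u_n)_{n\ge1}$ are at most $15/8$.

Given $(v_m)_{m<n}$, the variable $u_n$ has density
\begin{equation}\label{dens}
1+\psi_0(v_{n-1})\,\psi_3-\psi_2(v_{n-2})\,\psi_1.
\end{equation}
In particular, $u_n$ is uniform. Let $m<n$ and let $g$ be bounded. Then
$\E\,g(u_m)\psi_0(v_{n-1})$ equals $\int g\psi_0$ if $m=n-1$, and vanishes
otherwise. Similarly, $\E\,g(u_m)\psi_2(v_{n-2})$ equals $\int g\psi_2$ if
$m=n-2$, and vanishes otherwise. (For $m=n-1$, apply \eqref{dens} to $u_{n-1}$
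and use $\psi_0\psi_2=0$.) So the pair $(u_m,u_n)$ has density
$1+\psi_0\otimes\psi_3$ if $n-m=1$, density $1-\psi_2\otimes\psi_1$ if $n-m=2$,
and density $1$ if $n-m\ge3$.

The two corrections cancel in the pair correlation. Indeed, for any
$f\in C_c(\R)$, both integrals
$$\iint f(1+y-x)\psi_0(x)\psi_3(y)\,dx\,dy,\qquad
\iint f(2+y-x)\psi_2(x)\psi_1(y)\,dx\,dy$$
equal $\iint f(7/4+y-x)\psi_0(x)\psi_0(y)\,dx\,dy$. By the ergodic theorem, the
pair correlation of $(n+u_n)$ almost surely has the density
$$\sum_{j\ne0}(1-|y-j|)_+=1-(1-|y|)_+.$$

We supply the missing term by sparse clusters, cf.\ \cite{ABR}. For each
$i\ge1$, add the $i$ points $i^3/3+l/i$, $0\le l<i$. This does not lengthen any
gap. In $[0,M]$ it adds $O(M^{2/3})$ points, and $O(M^{2/3})$ pairs at bounded
distance that do not lie in one cluster. The pairs inside the clusters
contribute
$$\sum_{i^3/3\le M}i^2\Big(\int f(y)(1-|y|)_+\,dy+o(1)\Big)
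=M\int f(y)(1-|y|)_+\,dy+o(M).$$
So the enlarged sequence has mean spacing one and Poissonian pair
correlations.\Endproof

\end{document}
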